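\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem*{gompf}{Gompf's theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title{A non-strong cork by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayden and Piccirillo proved that a cork need not be strong: its boundary diffeomorphism may extend over some other homology ball. We give a short proof that uses no Kirby diagrams, slice disks, or auxiliary embeddings. Gompf's infinite order cork has a smooth involution that reverses its torus twist, and conjugating this involution by the twist produces a non-strong cork.
\end{abstract}

\maketitle

Let $W$ be a compact, contractible, oriented, smooth 4-manifold, and let $\tau$ be a self-diffeomorphism of $\partial W$. The pair $(W,\tau)$ is a \emph{cork} if no self-diffeomorphism of $W$ restricts to $\tau$. Akbulut found the first example \cite{akbulut}, and cutting and regluing corks is now known to account for all exotic smoothings of closed, simply connected 4-manifolds \cite{CFHS,matveyev}.

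A cork is \emph{strong} if $\tau$ also fails to extend over every smooth integer homology ball whose boundary is identified with $\partial W$. Akbulut's cork is strong \cite{lrs}, and so are many others \cite{dhm}. Dai, Hedden, and Mallick asked whether this is always the case \cite[Question~1.14]{dhm}, and Hayden and Piccirillo showed that it is not.

\begin{mainthm}[{Hayden--Piccirillo \cite[Theorem~1]{hp}}]\label{thm:main}
There is a cork $(W,\tau)$ that is not strong. Moreover, $\tau$ can be taken to be an orientation-preserving involution that extends to a smooth involution of a contractible 4-manifold bounded by $\partial W$.
\end{mainthm}

The proof in \cite{hp} joins two copies of a Mazur manifold symmetrically and then exchanges a 1-handle and a 2-handle in one copy. To see that the result is a cork, one carries a sliceness obstruction \cite{am} from the original Mazur manifold to the new manifold by way of an auxiliary embedding. In hindsight, the earlier equivariant corks of Auckly, Kim, Melvin, and Ruberman \cite{akmr} are also non-strong. They come from twisting one summand of a symmetric boundary sum, and they are detected by counting Seiberg--Witten basic classes; Masuda \cite{masuda} carries out a similar construction with Gompf's corks as summands. More recently, Mukohara obtained non-strong corks with boundary $Z\#-Z$ from instanton invariants \cite[\S1.1]{mukohara}.

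Each of these arguments builds a new manifold and must then obstruct an extension over it. We avoid both steps by staying with one known cork and conjugating one of its own symmetries. The conjugate extends over another filling by construction, and a one-line identity shows that it does not extend over the original one. The same identity gives the following.

\begin{mainthm}\label{thm:family}
There are a contractible 4-manifold $C$, involutions $\tau_1,\tau_2,\ldots$ of $\partial C$, and an embedding of $C$ in a closed, simply connected 4-manifold such that every $(C,\tau_k)$ is a non-strong cork and the twists along $C$ by the $\tau_k$ are pairwise nondiffeomorphic.
\end{mainthm}

We now state the one deep result that we use. Let $K\subset S^3$ be the figure-eight knot, let $P$ be its exterior, and put $I=[-1,1]$. Form $C$ by attaching a $(-1)$-framed 2-handle to $I\times P$ along a meridian of $K$ in the interior of $\{1\}\times P$. The boundary $Y=\partial C$ contains $I\times\partial P$. Identify $\partial P$ with $S^1\times S^1\subset\mathbb{C}^2$ so that the circles $S^1\times\{w\}$ are Seifert longitudes. The \emph{torus twist} $f\colon Y\to Y$ is the identity outside $I\times\partial P$, and on $I\times\partial P$ it is given by
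\[
f(t,z,w)=(t,\,e^{i\theta(t)}z,\,w),
\]
where $\theta\colon I\to\mathbb{R}$ is smooth, equal to $0$ near $-1$, and equal to $2\pi$ near $1$. Up to isotopy and inversion, $f$ does not depend on these choices.

\begin{gompf}[{\cite[Theorems~1.2 and~1.5]{gompf}}]
The manifold $C$ is contractible, and $f^k$ does not extend to a self-diffeomorphism of $C$ for any $k\neq0$. In fact, $C$ embeds in a closed, simply connected 4-manifold $X$ so that the twists of $X$ along $C$ by the powers $f^k$ are pairwise nondiffeomorphic.
\end{gompf}

Any proof of Theorem~\ref{thm:main} needs some cork to start from, and Gompf's theorem takes the place that \cite{am} has in \cite{hp}. Both rest on Seiberg--Witten theory, in Gompf's case through Fintushel--Stern knot surgery. Gompf's theorem says nothing about extending over other fillings, and the cork $(C,f)$ is itself strong \cite[Corollary~1.3]{dmz}. For Theorem~\ref{thm:main} we need only that $f^2$ does not extend over $C$.

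We also use the standard local model for a strong inversion (cf.\ \cite[\S5]{dhm}). Suppose an orientation-preserving involution of a 3-manifold carries a knot to itself and reverses its direction. Then the knot has a tubular neighborhood $S^1\times\mathbb{C}$ on which the involution is
\[
c(z,w)=(\bar z,\bar w).
\]
These coordinates can be chosen to induce any given framing, because the change of framing $(z,w)\mapsto(z,z^nw)$ commutes with $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The figure-eight knot is strongly invertible: in the usual parametrization
\[
s\longmapsto\big((2+\cos2s)\cos3s,\ (2+\cos2s)\sin3s,\ \sin4s\big),
\]
the half-turn $\rho$ about the first axis acts by $s\mapsto-s$. Choose a Seifert-framed neighborhood $S^1\times\mathbb{C}$ of $K$ on which $\rho=c$, and take $P$ to be the complement of $\{|w|<1\}$. The meridian $\{z=1,\ |w|=2\}$ is also reversed by $\rho$, so it has a $(-1)$-framed neighborhood in $P$ on which $\rho=c$. Attach the 2-handle along this neighborhood in $\{1\}\times P$. Then $\mathrm{id}\times\rho$ on $I\times P$ and $c$ on the handle $D^2\times D^2$ fit together, with corners rounded equivariantly, to give an orientation-preserving involution $S$ of $C$. Put $\sigma=S|_Y$.

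The involution $\sigma$ preserves $I\times\partial P$, where it is $(t,z,w)\mapsto(t,\bar z,\bar w)$. Hence $\sigma f\sigma(t,z,w)=(t,e^{-i\theta(t)}z,w)$ there, and $\sigma f\sigma$ is the identity elsewhere. That is, $\sigma f\sigma=f^{-1}$. The orientation-preserving involution $\tau=f\sigma f^{-1}$ therefore satisfies
\[
\tau\sigma=f\,(\sigma f^{-1}\sigma)=f^2 .
\]
If $\tau$ extended to a diffeomorphism $T$ of $C$, then $TS$ would extend $f^2$, contrary to Gompf's theorem. So $(C,\tau)$ is a cork.

Now let $C'$ be a copy of $C$ whose boundary is identified with $Y$ by $f$ rather than by the identity. Then $C'$ is a contractible manifold bounded by $Y$, and its involution $S$ restricts on $Y$ to $f\sigma f^{-1}=\tau$. So $(C,\tau)$ is not strong.
\end{proof}

\begin{rem*}
The last paragraph shows in general that if a contractible manifold $W$ underlies no non-strong cork, then the diffeomorphisms of $\partial W$ that extend over $W$ form a normal subgroup. That this subgroup can fail to be normal is pointed out in \cite[\S1]{akmr}. The simplest example in \cite{hp} can be read in the same way: it conjugates the swap of two copies of Akbulut's cork by the cork twist on one copy. There, as here, the two fillings are abstractly diffeomorphic. For a filling of $Y$ that is not even homeomorphic to $C$, isotope $S$ rel boundary to be the identity on a ball in $C'$, and take the connected sum there with a homology 4-sphere that is not simply connected.
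\end{rem*}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For $k\geq1$, put $\tau_k=f^k\sigma f^{-k}=f^{2k}\sigma$. The argument above, with $f^k$ in place of $f$, shows that $(C,\tau_k)$ is a non-strong cork. Let $C\subset X$ be Gompf's embedding. For a diffeomorphism $g$ of $Y$, let $X_g$ be the result of gluing $C$ to $X\setminus\operatorname{int}C$ by $g$. The map that is $S$ on $C$ and the identity elsewhere is a diffeomorphism $X_{g\sigma}\to X_g$. Thus $X_{\tau_k}\cong X_{f^{2k}}$, and these manifolds are pairwise nondiffeomorphic by Gompf's theorem.
\end{proof}

\begin{rem*}
The manifold $C$ is of Mazur type \cite[Remark~2.1(c)]{gompf}, and Teng has shown that it is Stein \cite{teng}. The example therefore remains a cork under the definitions that ask for both an involution and a Stein structure. We do not reprove the other two results of \cite{hp}, which concern absolutely exotic Mazur manifolds and orientation-reversing corks.
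\end{rem*}

\end{document}
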